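\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Kbar}{\overline{\mathcal{K}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\OG}{\mathrm{OG}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
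\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Strata of Holomorphic Differentials up to Genus Eleven]{Unirationality and Uniruledness of Strata of Holomorphic Differentials up to Genus Eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every component of every stratum of holomorphic differentials with labelled zeros is uniruled in genus $g\leq 11$ and rationally connected in genus $g\leq 10$. Both bounds are optimal. For $g\leq 10$ all components are in fact unirational, with the possible exception of the principal stratum in genus $9$, which is a double cover of a unirational variety. In particular, the moduli space of odd spin curves of genus $10$ is unirational.
\end{abstract}

\maketitle

\section*{Introduction}

We work over $\cc$. For $g\geq 2$ and a partition $\mu=(m_1,\ldots,m_n)$ of $2g-2$ into positive integers, consider the stratum
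$$\cH_g(\mu)=\left\{[C,x_1,\ldots,x_n]\in\cM_{g,n}\ \middle|\ m_1x_1+\ldots+m_nx_n\sim K_C\right\}.$$
With its natural stack structure it is smooth of dimension $2g-2+n$, see \cite[Thm. 1.1]{Po06}. Its components were determined by Kontsevich and Zorich \cite{KZ03}. For $\mu=(2g-2)$ and $\mu=(g-1,g-1)$ there is a hyperelliptic component. For $g\geq4$ the remaining, \emph{non-hyperelliptic}, components are the following.
\begin{itemize}
\item If all $m_i$ are even, there are two, $\cH^+$ and $\cH^-$, distinguished by the parity of $h^0(C,\frac12\sum m_ix_i)$.
\item Otherwise there is exactly one.
\end{itemize}
A zero can be broken up without changing the parity. Hence the closure in $\cM_g$ of the image of a non-hyperelliptic component contains the image of $\cH_g^+(2g-2)$ or of $\cH_g^-(2g-2)$.

Barros \cite{Ba18a} used pencils on K3 surfaces to produce rational curves on strata, and Bud \cite{Bu21} completed his results in genus $9$. Together they give uniruledness for $g\leq 9$, for $g=10$ with $11\leq n<18$, and for $g=11$ with $n\geq 10$, leaving aside $\cH^+_{11}(2^{10})$. See \cite{CR26} for a recent account. Barros also obtained unirationality of the connected strata with $3\leq g\leq 6$ and $n\leq g-1$. Farkas and Verra \cite{FV14,FV26} proved that the space of odd spin curves $\mathcal S_g^-$, which is birational to $\cH_g^-(2^{g-1})/S_{g-1}$, is unirational for $g\leq 9$ and of general type for $g\geq 12$. Many other strata are of general type in large genus \cite{CCM24,BCM24}. For instance this holds for $\cH_g^-(2g-2)$ when $g\geq 13$, and the cases $g=10,11,12$ are left open in \cite{CCM24}.

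We remove all restrictions on $\mu$ from the uniruledness statement and extend unirationality to genus $10$.

\begin{theorem}\label{main}
Every component of $\cH_g(\mu)$ has the properties listed in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
 & Unirational & Rationally connected & Uniruled\\ \hline
$2\leq g\leq 8$ & every $\mu$ & every $\mu$ & every $\mu$\\ \hline
$g=9$ & every $\mu\neq(1^{16})$ & every $\mu$ & every $\mu$\\ \hline
$g=10$ & every $\mu$ & every $\mu$ & every $\mu$\\ \hline
$g=11$ & & & every $\mu$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

Known results show that $\cH_{11}(1^{20})$ is not rationally connected and that $\cH^-_g(2^{g-1})$ is not uniruled for $g\geq12$, see \S\ref{sharp}. This gives the first two assertions below.

\begin{corollary}\label{cor}
All components of all strata of genus $g$ are uniruled if and only if $g\leq 11$. They are all rationally connected if and only if $g\leq 10$. The space $\mathcal S_{10}^-$ is unirational.
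\end{corollary}

We have not been able to decide whether $\cH_9(1^{16})$ is unirational. What we prove about it is the following.

\begin{theorem}\label{principal}
The stratum $\cH_9(1^{16})$ is rationally connected, and its quotient by the transposition of two marked points is unirational.
\end{theorem}

Thus, if zeros of equal order are not labelled, unirationality holds for $g\leq 10$ without exception.

\subsection*{Hyperplane Sections of Canonical Curves.}
Our strategy is to forget the curve and keep only the finite scheme $Z=\sum m_ix_i$, embedded in a hyperplane of the canonical space. This scheme is encoded by a point of an orthogonal Grassmannian. We show that for $g\leq 10$ the curves through a general such $Z$ form an open subset of an affine space, and that the schemes $Z$ fill up the Grassmannian, except in genus $9$, where they sweep out a hypersurface.

Both facts are governed by the square of the ideal of the curve. For a smooth canonical curve $C\subset\pp^{g-1}$ with homogeneous ideal $I$ and normal bundle $N_C$, put
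$$\kappa_j(C)=h^1\big(\cI_C^2(j)\big)=\dim\operatorname{coker}\big(I_j\to H^0(N_C^\vee(j))\big).$$
The number $\kappa_2(C)$ is the dimension of the kernel of the Wahl map $\Phi_C:\bigwedge^2H^0(K_C)\to H^0(3K_C)$. We say that $C$ satisfies \emph{condition} (W) if $\kappa_j(C)=0$ for all $j\geq 3$. Wahl \cite{Wa97} proved that the general curve of any genus $g\geq3$ satisfies (W).

For reduced $Z$ this point of view has a long history. Such a $Z$ is a self-associated set of points, and the description of these sets by isotropic subspaces is classical \cite{DO88,EP00}. Petrakiev \cite{Pe09} showed that the general self-associated set is a section of a canonical curve for $g=7,8$; see also Stevens \cite{St25}. The closest work to ours is that of R\'ios Ortiz \cite{RO26}. He proves that a general self-associated set of $18$ points extends to a unique canonical curve of genus $10$, together with a reconstruction theorem in genus $8$. The cases $\mu=(1^{14})$ and $\mu=(1^{18})$ of Theorem \ref{main} follow readily from his results. Here we have to deal with non-reduced schemes and with curves that are special in moduli. Lemma \ref{affine} below is a variant of the deformation theory of cones of Pinkham \cite{Pi74} and Wahl \cite{Wa97}; compare \cite{CDS20}. The idea of giving the curve a node at a multiple point of $Z$ comes from the work of Farkas and Verra on $\mathcal S^-_g$.

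The paper has five sections. Section \ref{eleven} treats genus $11$. Section \ref{general} sets up the map to the orthogonal Grassmannian. Section \ref{unirat} proves unirationality: for $g\leq 8$ in \S\ref{mukai}, for $g=10$ in \S\ref{ten} and for $g=9$ in \S\ref{nine}. Section \ref{princ} proves Theorem \ref{principal}. The last section deals with hyperelliptic components and with the optimality of the bounds. Until then, $\cH$ always denotes a non-hyperelliptic component of $\cH_g(\mu)$.

\section{Uniruled Strata in Genus $11$}\label{eleven}

We use the pencils of \cite{Ba18a}, with the K3 surface replaced by an arbitrary extension of the curve. By \cite[Thm. 7.1]{Wa97} and \cite[Thm. 1.3]{ABS17}, a canonical curve of genus $g\geq 11$ with Clifford index at least $3$ and non-surjective Wahl map is a hyperplane section of a surface $S\subset\pp^g$ that is not a cone.

\begin{proposition}
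For $g=11$ the component $\cH$ is uniruled.
\end{proposition}

\begin{proof}
Let $[C,x_1,\ldots,x_n]\in\cH$ be general. By \cite{Bu21}, the general curve of any non-hyperelliptic component has maximal gonality. So $C$ has gonality $7$, and therefore Clifford index at least $3$. It has no non-trivial automorphisms, since the image of $\cH$ in $\cM_{11}$ has dimension at least $21$, while non-hyperelliptic curves with automorphisms depend on at most $20$ moduli. The general curve of genus $11$ lies on a K3 surface \cite{MM83}, so its Wahl map is not surjective \cite{Wa87}. By semicontinuity neither is $\Phi_C$.

Hence $C$ is a hyperplane section of an integral surface $S\subset\pp^{11}$ that is smooth along $C$ and is not a cone. The hyperplanes containing the scheme $\sum m_ix_i$ form a pencil. Its smooth members $C_t$ are canonical curves on which $\sum m_ix_i$ is a canonical divisor. We get a rational map $\pp^1\dashrightarrow\cH$ through the given point, and we must show that it is not constant.

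Suppose it is. As $C$ has no automorphisms, the family is trivial over an open subset of $\pp^1$. So there is a map $\rho:S\dashrightarrow C$ which restricts to an isomorphism on the general $C_t$. It is regular on the smooth locus of $S$, because $C$ has positive genus. The closure of a general fibre of $\rho$ thus meets $C_t$ transversally in one point, and is a line. These lines define an extension
$$0\to\cO_{C_t}\to E\to K_{C_t}\to0,$$
with $E$ generated by $H^0(\cO_{\pp^{11}}(1))$. All sections of $K_{C_t}$ lift to $E$. So the extension class in $H^0(2K_{C_t})^\vee$ annihilates the image of $\Sym^2H^0(K_{C_t})$, and it vanishes by Noether's theorem. The resulting quotient $E\to\cO_{C_t}$ gives a point lying on all the lines. Then $S$ is a cone, a contradiction.
\end{proof}

\section{Curves with a Given Hyperplane Section}\label{general}

Let $X_0,\ldots,X_{g-1}$ be coordinates on $\pp^{g-1}$ and let $\Lambda=\{X_0=0\}$. For a smooth canonical curve $C$ we have $h^0(N_C^\vee(2))=\binom{g-2}{2}+\kappa_2(C)$ and $\chi(N_C^\vee(2))=(g-1)(g-8)$. Serre duality gives
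\begin{equation}\label{dim}
h^0(N_C(-1))=d_g+\kappa_2(C),\qquad\text{where } d_g=\tfrac12(13g-g^2-10).
\end{equation}

\subsection{The Space of Extensions.}
For a finite scheme $Z\subset\Lambda$, let $F_Z$ be the locally closed subscheme of the Hilbert scheme of $\pp^{g-1}$ parametrizing arithmetically Cohen--Macaulay curves $X$ with $X\cap\Lambda=Z$ as schemes. Its tangent space at a smooth curve $C$ is $H^0(N_C(-1))$.

\begin{lemma}\label{affine}
Let $Z\subset\Lambda$ be defined over a field $k\supset\cc$. Suppose that over $\bar k$ it is the section of a smooth canonical curve $C$ satisfying {\rm(W)}, and put $h=h^0(N_C(-1))$. Then $F_Z$ is a closed subscheme of $\aff^h_k$. In particular, if $\dim F_Z\geq h$, then $F_Z\cong\aff^h_k$.
\end{lemma}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $C$ and $M=I/I^2$. Then $\bar R=R/X_0R$ is the coordinate ring of $Z$, and $J=I/X_0I$ is its ideal in $\Lambda$. Scaling $X_0$ defines an action of $\mathbb G_m$ which contracts $F_Z$ to the $k$-point given by the cone over $Z$ with vertex $(1:0:\ldots:0)$. An invariant affine neighbourhood of this point is all of $F_Z$. By the graded Nakayama lemma, $F_Z$ embeds as a closed subscheme in its tangent space at the cone, which is
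$$\bigoplus_{j\geq1}\Hom(J,\bar R)_{-j}=\bigoplus_{j\geq1}\Hom_R(M,\bar R)_{-j}.$$
We compute its dimension over $\bar k$. Multiplication by $X_0$ gives exact sequences
$$0\to H^0(N_C(-j-1))\to H^0(N_C(-j))\to\Hom_R(M,\bar R)_{-j}\to\Ext^1_R(M,R)_{-j-1}.$$
The ring $R$ is Gorenstein of dimension $2$ with canonical module $R(1)$. By local duality the last term is dual to $H^1_{R_+}(M)_{j+2}$, which has dimension $\kappa_{j+2}(C)=0$. Summing over $j\geq1$ we find $h$.
\end{proof}

\subsection{Framed Strata.}\label{framed}
Let $A_\mu=\prod_i\cc[t_i]/(t_i^{m_i})$, and let $\tau:A_\mu\to\cc$ be the sum over $i$ of the coefficients of $t_i^{m_i-1}$. The symmetric form $\tau(ab)$ is non-degenerate. Denote by $\OG_\mu$ the variety of isotropic subspaces $W\subset A_\mu$ of dimension $g-1$. It has two components, both rational of dimension $\binom{g-1}2$. Let $\BB_\mu\to\OG_\mu$ be the $\mathrm{GL}_{g-1}$-bundle of bases of $W$.

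\begin{definition}
Let $[C,x_1,\ldots,x_n]\in\cH_g(\mu)$ with $C$ non-hyperelliptic, and put $Z=\sum m_ix_i$. A \emph{framing} consists of a basis $s_0,\ldots,s_{g-1}$ of $H^0(K_C)$ with $\operatorname{div}s_0=Z$, an isomorphism $\cO_Z\cong A_\mu$ under which $x_i$ is the point $t_i=0$, and a generator $e$ of $K_C|_Z$ such that
\begin{equation}\label{res}
\sum_i\Res_{x_i}\frac{a\,e^2}{s_0}=\tau(a)\qquad\text{for all }a\in A_\mu.
\end{equation}
\end{definition}

For an arbitrary generator $e$, the left side of (\ref{res}) equals $\tau(ba)$ for some unit $b$. Units of $A_\mu$ have square roots, so $e$ exists and is unique up to a sign at each point. Hence the space $\tH_g(\mu)$ of framed curves is smooth over $\cH_g(\mu)$, with fibres of dimension $g(g-1)+1+\sum(m_i-1)$. It is therefore smooth, of dimension
$$g^2+3g-3=\dim\BB_\mu+d_g.$$
By the residue theorem, the elements $w_j=(s_j/e)|_Z$ for $1\leq j\leq g-1$ form a basis of a maximal isotropic subspace $W$. This defines a $\mathrm{GL}_{g-1}$-equivariant morphism
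$$\Psi:\tH_g(\mu)\to\BB_\mu.$$

A point $w$ in the image of $\Psi$ embeds $\Spec A_\mu$ in $\Lambda$, with image $Z_w$. We claim that \emph{the fibre of $\Psi$ over $w$ is the open subscheme of smooth curves in $F_{Z_w}$.} A framed curve over $w$, embedded by $(s_0:\ldots:s_{g-1})$, clearly lies in $F_{Z_w}$. Conversely, let $C\in F_{Z_w}$ be smooth. Its Hilbert function shows that it is a canonical curve, and it comes with marked points and an isomorphism $\cO_Z\cong A_\mu$. An isomorphism $\cO_C(1)\cong K_C$ turns the $X_j$ into differentials $s_j$, and $e$ is determined by $s_j=w_je$. The products $w_iw_j$ span a hyperplane of $A_\mu$ by Noether's theorem, and both sides of (\ref{res}) vanish on it. So the two sides are proportional. Rescaling the isomorphism $\cO_C(1)\cong K_C$ by $\lambda$ multiplies the left side by $\lambda$, so exactly one choice gives a framing. The same argument applies to families over any base, and the claim follows.

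\begin{proposition}\label{structure}
Suppose that the general curve $C$ of $\cH$ satisfies {\rm(W)}. Let $\tH$ be a component of $\tH_g(\mu)$ over $\cH$, and let $Y$ be the closure of its image in $\OG_\mu$. Then $Y$ has codimension $\kappa_2(C)$, and for the generic point $w$ of $\Psi(\tH)$ the scheme $F_{Z_w}$ is an affine space. Consequently $\tH$ is birational to the product of $Y$ with an affine space.
\end{proposition}

\begin{proof}
By generic smoothness, the fibre of $\tH$ over $w$ is smooth. It is open in $F_{Z_w}$, so its dimension is $h^0(N_C(-1))$. Now apply Lemma \ref{affine} and (\ref{dim}), and recall that $\BB_\mu\to\OG_\mu$ is Zariski locally trivial.
\end{proof}

\section{Unirational Strata}\label{unirat}

\subsection{Mukai Models and Genus $g\leq 8$.}\label{mukai}
Let $C$ be the general curve of $\cH$. It has maximal gonality \cite{Bu21}. For $g=6$ it has finitely many $g^1_4$'s, and for $g=8$ it has no $g^2_7$, by \cite[Thms. 1.1, 1.2 and Cor. 3.3]{Bu24}. So $C$ is a complete intersection if $g\leq 5$. For $6\leq g\leq 9$ these are exactly the hypotheses of Mukai's theorems \cite{Mu93,Mu95,Mu10}, which describe $C$ in terms of
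$$\Sigma=G(2,5),\quad \OG(5,10),\quad G(2,6),\quad \mathrm{LG}(3,6)\qquad\text{for } g=6,7,8,9,$$
in the minimal embedding $\Sigma\subset\pp(V)$. For $g=7,8,9$ the curve is a transversal linear section of $\Sigma$. For $g=6$ it is the transversal intersection of $\Sigma$ with four hyperplanes and a quadric. We write $\pp(V)$ for the space of lines in $V$, $\hat\Sigma\subset V$ for the affine cone, and $\hat T_x\subset V$ for its tangent space over $x\in\Sigma$.

In genus $9$ we use the standard coordinates $(a,\sA,\sB,b)$ on $V=\cc^{14}$, where $\sA,\sB$ are symmetric $3\times3$ matrices. Then $\Sigma$ is the closure of the set of points $(1,\sA,\sA^\sharp,\det\sA)$, where $\sharp$ denotes the adjugate. The group $\mathrm{Sp}_6$ preserves the symplectic form and the quartic
\begin{align*}
\sigma&=ab'-a'b-\tr(\sA\sB')+\tr(\sA'\sB),\\
Q&=(ab-\tr\sA\sB)^2+4a\det\sB+4b\det\sA-4\tr(\sA^\sharp\sB^\sharp).
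\end{align*}
Checking at the point $(1,0,0,0)$, one sees that each $\hat T_x$ is Lagrangian, that the cubics $\partial_vQ$ vanish on $\Sigma$, and that
\begin{equation}\label{dQ}
d_p(\partial_vQ)=2\,\sigma(p,v)\,\sigma(p,\cdot)\qquad\text{for }p\in\hat\Sigma,\ v\in V.
\end{equation}
We call $x,y\in\Sigma$ \emph{opposite} if $\sigma(x,y)\neq0$. Opposite pairs form a single $\mathrm{Sp}_6$-orbit.

\begin{lemma}\label{kappa}
For $3\leq g\leq9$ the general curve $C$ of $\cH$ satisfies {\rm(W)}. Moreover $\kappa_2(C)=0$ for $g\leq8$, and $\kappa_2(C)=1$ for $g=9$.
\end{lemma}

\begin{proof}
For a complete intersection, $N_C^\vee$ is a sum of line bundles generated by the differentials of the equations. So all $\kappa_j$ vanish, by projective normality.

For $g\geq 6$ put $\cE=N_\Sigma^\vee(2)$. Then $N_C^\vee(2)=\cE|_C$, except that for $g=6$ there is an extra summand $\cO_C$ generated by the differential of the quadric. If no twist of $\cE$ has cohomology in degrees $0<i<\dim\Sigma$, the Koszul complex of $C$ in $\Sigma$ shows that $H^0(\cE(k))\to H^0(\cE(k)|_C)$ is onto for all $k$.

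For $g=6,7,8$ the bundle $\cE$ is $\mathcal Q$, $\mathcal U^\vee$, $\bigwedge^2\mathcal Q$ respectively, where $\mathcal U$ and $\mathcal Q$ are the tautological sub- and quotient bundles. It is irreducible, and the highest weight of $\cE(k)$ plus the half sum of the positive roots is, respectively,
$$(k+4,k+3,2,1,-1),\qquad (5,3,2,1,0)+\tfrac k2(1,1,1,1,1),\qquad (k+5,k+4,3,2,0,-1).$$
By Bott's theorem there is no intermediate cohomology, and $H^0(\cE(k))$ is an irreducible representation for $k\geq0$. So the non-zero equivariant map $H^0(\cI_\Sigma(k+2))\to H^0(\cE(k))$ is onto. Hence $\kappa_j(C)=0$ for all $j\geq2$.

For $g=9$ the form $\sigma$ identifies $(V/\hat T_x)^\vee$ with $\hat T_x$. So $\cE$ is the non-split Atiyah extension
$$0\to\cO_\Sigma\to\cE\to T_\Sigma\to0.$$
The shifted weight of $T_\Sigma(k)$ is $(k+5,k+2,k+1)$, so the only intermediate cohomology is $H^5(T_\Sigma(-4))=H^1(\Omega_\Sigma)^\vee=\cc$. Since the extension is not split, this group maps isomorphically to $H^6(\cO_\Sigma(-4))$. Thus $\cE$ has no intermediate cohomology. As before, $H^0(\cI_\Sigma(k+2))$ surjects onto $H^0(T_\Sigma(k))$ for $k\geq0$. For $k\geq 1$ its image in $H^0(\cE(k))$ also contains $H^0(\cO_\Sigma(k))$, by (\ref{dQ}). This proves (W). Finally $H^0(\cE(-1))=0$, so $h^0(N_C^\vee(2))=h^0(\cE)=22$, while $\dim I_2=21$.
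\end{proof}

For $g\leq 8$, Proposition \ref{structure} now shows that $Y$ is a component of $\OG_\mu$. So $\tH$ is rational and $\cH$ is unirational.

\subsection{Nodal Curves.}\label{nodal}
Suppose $m:=m_1\geq2$. Let $\mu'=(m-2,m_2,\ldots,m_n)$, with the first entry omitted if $m=2$. Take a non-hyperelliptic curve $C'$ of genus $g-1$, distinct points $x,y,x_2,\ldots,x_n$ on it, and a differential $s_0$ with divisor $(m-2)x+\sum_{i\geq2}m_ix_i$. Let $X$ be the curve obtained by gluing $x$ to $y$.

Let $u$ and $z$ be local coordinates at $x$ and $y$, each extended by zero to the other branch of the node. As a section of $\omega_X$, the form $s_0$ vanishes to order $m-1$ on the first branch and to order $1$ on the second. The ideal of its zero scheme $Z$ therefore contains $z^2$, and $\cO_Z\cong\cc[u]/(u^m)$ at the node. So $Z\cong\Spec A_\mu$. We define framings of $X$ as before, adding the residues on both branches. A framing again gives a subspace $W\subset A_\mu$.

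\begin{lemma}\label{smoothing}
Every framing of $X$ is a limit of points of $\tH_g(\mu)$. If all $m_i$ are even, these points have the same parity as $(C',s_0)$.
\end{lemma}

\begin{proof}
Join $x$ and $y$ by a copy of $\pp^1$, attached at $0$ and $\infty$ and carrying the form $\zeta^{-m}(\zeta-1)^md\zeta$. Together with $s_0$ this is a twisted differential of type $\mu$ with $C'$ on the top level. Its global residue condition is the residue theorem on $\pp^1$. By \cite[Thm. 1.3]{BCGGM18}, the pair $(X,s_0)$ is the central fibre of a family over a disc whose other fibres are smooth curves with differentials of type $\mu$. Near the central fibre these are not hyperelliptic, since $C'$ is not. The zero schemes form a flat family of curvilinear schemes of constant type $\mu$. This family is trivial, so every framing extends.

For the parity we follow Mumford \cite{Mum71}. The ideal $\mathfrak a=\prod(t_i^{m_i/2})$ is a maximal isotropic subspace, so $\dim(W\cap\mathfrak a)$ is locally constant modulo $2$ on $\OG_\mu$. On a smooth fibre this dimension is $h^0(\frac12\operatorname{div}s_0)-1$. The sections of $\omega_X$ that restrict into $\mathfrak a$ are the holomorphic forms on $C'$ vanishing on $\frac12\operatorname{div}s_0$. So for $X$ the dimension is $h^0(C',\frac12\operatorname{div}s_0)-1$.
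\end{proof}

\subsection{Genus $10$.}\label{ten}
In this genus the source and the target of $\Phi_C$ both have dimension $45$. Let $\Kbar\subset\overline\cM_{10}$ be the closure of the locus of smooth curves lying on K3 surfaces. Cukierman and Ulmer \cite{CU93} proved that it is a divisor and that $\Phi_C$ is bijective for $[C]\notin\Kbar$. By Farkas and Popa \cite[Thm. 1.6]{FP05}, its class is $7\lambda-\delta_0-\sum_{i\geq1}b_i\delta_i$ for certain $b_i$.

\begin{proposition}\label{notK3}
For $g=10$ the general curve $C$ of $\cH$ has $\kappa_2(C)=0$.
\end{proposition}

\begin{proof}
Fix opposite points $x,y$ on $\Sigma=\mathrm{LG}(3,6)$. In the Grassmannian of $8$-planes of $\pp^{13}$ through $x$ and $y$, let $U$ be the open set of planes cutting out an integral curve that is at worst nodal and is smooth at $x$ and $y$. Gluing $x$ to $y$ gives a morphism $\phi:U\to\overline\cM_{10}$. We claim that its image is disjoint from $\Kbar$.

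By Mukai's theorem and homogeneity the image is dense in $\Delta_0$, so $\phi^*\Kbar$ is an effective divisor on $U$. Take a K3 section of $\Sigma$ whose Picard group is generated by the hyperplane class, and a general pencil of hyperplane sections on it. After translating by $\mathrm{Sp}_6$ we may assume that $x$ and $y$ are base points, so that the pencil is a line contained in $U$. As a family of curves of genus $9$ it has $\lambda=9+1$ and $6\cdot9+18=72$ singular fibres, all irreducible with one node. The two sections that we glue have self-intersection $-1$. So the glued family has $\lambda=10$, $\delta_0=70$ and $\delta_i=0$ for $i>0$. The degree of $\phi^*\Kbar$ on this line is $7\cdot10-70=0$. A non-zero effective divisor on a Grassmannian has positive degree on every line, so $\phi^*\Kbar=0$ as claimed.

Now let $(C',x)$ be general in $\cH_9^+(16)$ or in $\cH_9^-(16)$, so that $C'$ is a transversal section of $\Sigma$. The hyperplane $\sigma(x,\cdot)=0$ contains $\hat T_x$, so by transversality it does not contain $C'$. Hence a general $y\in C'$ is opposite to $x$, and the curve obtained by gluing $x$ to $y$ is not in $\Kbar$. By Lemma \ref{smoothing}, neither $\cH^+_{10}(18)$ nor $\cH^-_{10}(18)$ maps into $\Kbar$. The closure of the image of $\cH$ contains the image of one of these, so $\cH$ does not map into $\Kbar$ either.
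\end{proof}

Wahl's theorem does not give (W) for the special curves of $\cH$, so we replace Proposition \ref{structure} by the following. Let $G\subset\mathrm{PGL}_{10}$ be the subgroup fixing $\Lambda$ pointwise. It has dimension $10=d_{10}$. For a general reduced $Z$, the next statement is due to R\'ios Ortiz \cite{RO26}.

\begin{proposition}\label{unique}
Let $C_1,C_2\subset\pp^9$ be smooth canonical curves of genus $10$ with $\kappa_2=0$. If $C_1\cap\Lambda=C_2\cap\Lambda$ as schemes, then $C_2=\gamma C_1$ for some $\gamma\in G$.
\end{proposition}

\begin{proof}
We let the algebra vary. For a monic polynomial $p$ of degree $18$, put $A_p=\cc[t]/(p)$ and $\tau_p(a)=\sum\Res(a\,dt/p)$. Let $\mathbf B$ be the space of pairs $(p,w)$, where $w$ is a basis of a maximal isotropic subspace of $A_p$. It is smooth of dimension $18+81+36=135$.

Let $\mathbf H$ be the space of curves with $\kappa_2=0$, framed by some $(A_p,\tau_p)$. A point of $\mathbf H$ consists of a curve, a basis $s_0,\ldots,s_9$, an algebra generator $t$ of $\cO_Z$ for $Z=\operatorname{div}s_0$, and a choice of $e$. The last choice is \'etale. So $\mathbf H$ is smooth over $\cM_{10}$, of dimension $27+100+18=145$. As in \S\ref{framed}, the fibres of $\mathbf H\to\mathbf B$ are the loci of smooth curves with $\kappa_2=0$ in the schemes $F_Z$. By (\ref{dim}) their tangent spaces have dimension $10$. Hence $\mathbf H\to\mathbf B$ is a submersion.

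Regard $C_1$ and $C_2$ as points of one fibre. By Wahl's theorem, $C_1$ is the limit of a sequence $C_{1,k}\in\mathbf H$ of curves satisfying (W). Since the map is a submersion, $C_2$ is the limit of a sequence $C_{2,k}$ with the same images in $\mathbf B$. By Lemma \ref{affine}, the scheme $F_Z$ containing $C_{1,k}$ and $C_{2,k}$ embeds in $\aff^{10}$. The $G$-orbits of both curves have dimension $10$, so they coincide, and $C_{2,k}=\gamma_kC_{1,k}$ with $\gamma_k\in G$. The group $\mathrm{PGL}_{10}$ acts properly on the space of smooth canonical curves, and $G$ is closed. So a subsequence of the $\gamma_k$ converges to the required $\gamma$.
\end{proof}

Let $\tH$ be a component over $\cH$. By Proposition \ref{notK3}, the condition $\kappa_2=0$ defines a dense open subset of $\tH$. By Proposition \ref{unique}, the fibres of $\Psi$ on this subset are single $G$-orbits. As $\dim\tH=\dim\BB_\mu+10$, the map $\Psi$ dominates a component of $\BB_\mu$. The projection $\tH\to\cH$ is constant on $G$-orbits, so it factors through a dominant rational map from this rational variety to $\cH$. This proves Theorem \ref{main} for $g=10$.

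\subsection{Genus $9$ with a Multiple Zero.}\label{nine}
Assume $m=m_1\geq 2$. By Proposition \ref{structure} and Lemma \ref{kappa}, the components of $\tH_9(\mu)$ over $\cH$ dominate hypersurfaces of $\OG_\mu$. Let $Y_\cH$ be the union of these hypersurfaces. To prove that $\cH$ is unirational it is enough to show the following.

\begin{proposition}
Some component of $Y_\cH$ is rational.
\end{proposition}

\begin{proof}
\emph{Step 1: projection from the first point.} Put $t=(t_1,1,\ldots,1)$ and $\alpha=(t_1^{m-1},0,\ldots,0)$ in $A_\mu$. Then $\alpha^\perp=tA_\mu$, and multiplication by $t$ is an isometry $A_{\mu'}\cong\alpha^\perp/\alpha$. Represent the elements of $A_{\mu'}$ by polynomials of degree less than $m-2$ in $t_1$. If $W\in\OG_\mu$ does not contain $\alpha$, then
$$W\cap\alpha^\perp=\{\,ta+v(a)\alpha\mid a\in W'\,\}$$
for unique $W'\in\OG_{\mu'}$ and $v\in L:=W'^\vee$. Conversely, any such subspace lies in exactly one maximal isotropic subspace not containing $\alpha$. So $W\mapsto(W',v)$ identifies a dense open subset of $\OG_\mu$ with a vector bundle of rank $7$ over $\OG_{\mu'}$.

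Let $\cH'$ be the non-hyperelliptic component of $\cH_8(\mu')$, taken with the same parity as $\cH$ if $\mu$ is even. By \S\ref{mukai}, a component of the framed space over $\cH'$ dominates a component $\OG'$ of $\OG_{\mu'}$. Let $W'\in\OG'$ be general, with associated scheme $Z'\subset\pp(L)$. Then $F_{Z'}$ is irreducible. Moreover there is an embedding $L\subset V=\bigwedge^2\cc^6$ with $Z'=\Sigma\cap\pp(L)$, where $\Sigma=G(2,6)$. For general $y\in\Sigma$, the section of $\Sigma$ by the span of $L$ and $y$ is a smooth curve in $F_{Z'}$.

\emph{Step 2: the vector $v$ of a nodal curve.} Let $C'\in F_{Z'}$ be smooth and let $y\in C'\setminus Z'$. If $m\geq3$, let $x$ be the first marked point. If $m=2$, let $x\neq y$ be any point of $C'\setminus Z'$. Choose a local coordinate $u$ and a local generator $e$ of $K_{C'}$ at $x$ such that
$$e^2/s_0=u^{2-m}du,$$
and which induce the given framing if $m\geq 3$. Let $X$ be the nodal curve of \S\ref{nodal}. We frame it at the node by $t_1=u$ and by a generator of $\omega_X$ which equals $e/u$ on the first branch. On the second branch we choose the generator so that its square divided by $s_0$ has no residue. At the other points we keep the framing of $C'$.

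The functional $s\mapsto s/e$ defines an arc $\gamma(u)=\sum\gamma_ku^k$ in the affine cone over $C'$, inside $H^0(K_{C'})^\vee\supset L$. The vectors $\gamma_0,\ldots,\gamma_{m-3}$ lie in $L$ and depend only on $W'$, while $\gamma_{m-2}\notin L$. The space $W\cap\alpha^\perp$ is the image of $H^0(K_{C'})$. Modulo $s_0$ we may assume that a form $s\in H^0(K_{C'})$ vanishes at $y$. Since $z^2=0$ on $Z$, its image at the node is then $u\cdot s/e$. Therefore $X$ gives the point $(W',v)$ with
\begin{equation}\label{v}
v=\gamma_{m-2}-\hat y,
\end{equation}
where $\hat y\neq 0$ is the vector over $y$ for which the right side lies in $L$.

Let $\Xi\subset L$ be the closure of the set of all these vectors $v$. The choices form an irreducible family, so $\Xi$ is irreducible. It does not depend on $\Sigma$, and for generic $W'$ it is defined over the field $k=\cc(\OG')$. By Lemma \ref{smoothing} it lies in $Y_\cH$, so $\Xi\neq L$. It remains to show that $\Xi$ is a $k$-rational hypersurface. To identify it we need only use curves $C'\subset\Sigma$.

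\emph{Step 3: the case $m\geq3$.} Denote classes in $V/\hat T_x\cong\bigwedge^2\cc^4$ by a bar. The cone $\hat\Sigma$ maps onto the Pl\"ucker quadric $q=0$, of rank $6$. Since $\gamma$ is an arc in the smooth variety $\hat\Sigma\setminus0$, the class $\beta=\bar\gamma_{m-2}$ is determined by $\gamma_0,\ldots,\gamma_{m-3}$. By (\ref{v}), every $v$ coming from a curve on $\Sigma$ satisfies
\begin{equation}\label{quadric}
q(\beta-\bar v)=0.
\end{equation}
Transversality of $C'$ says that $\bar L$ and $\beta$ span $V/\hat T_x$. So the projective closure of (\ref{quadric}) is a quadric of rank $6$ and dimension $6$.

As $y$ moves on $\Sigma$, the direction of $\beta-\bar v$ sweeps out a dense subset of the four-dimensional Pl\"ucker quadric. Changing $u$ provides two more parameters without changing this direction. Indeed, solving for $e$ one finds:
\begin{itemize}
\item $u\mapsto u+cu^{m-1}$ adds $-\frac c2\gamma_0$ to $v$;
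\item for $m\geq4$, $u\mapsto u+cu^{m-2}$ adds $-c\gamma_1$ and a multiple of $\gamma_0$ to $v$;
\item for $m=3$, where $\beta=0$, $u\mapsto cu$ divides $v$ by $c$.
\end{itemize}
Hence $\Xi$ is the quadric (\ref{quadric}).

We exhibit a smooth $k$-point on its projective closure. If $m=3$, take the vector of $L$ given by evaluation at $x_2$. It lies on $\hat\Sigma$, and it is not in $L\cap\hat T_x=\cc\gamma_0$. If $m\geq4$, the leading term of $q(\bar\gamma(u))=0$ gives $q(\bar\gamma_2)=0$. Also $\bar\gamma_2\neq0$, since otherwise $\gamma_2\in\langle\gamma_0,\gamma_1\rangle$ and $C'$ would be trigonal. So we can take $v=0$ if $m=4$, and the point at infinity in the direction $\gamma_2$ if $m\geq5$. Thus $\Xi$ is $k$-rational.

\emph{Step 4: the case $m=2$.} Now $\gamma_0$ is an arbitrary non-zero vector over $x$, and $v=\gamma_0-\hat y$ lies on the Pfaffian cubic $\Pf=0$. It has rank $4$, because $C'$ contains no line. The pairs $(x,y)$ lying on a curve $C'\subset\Sigma$ through $Z'$ depend on $7+2$ parameters. The pairs of points of $\Sigma$ collinear with a given tensor of rank $4$ depend on $4$ parameters. So the vectors $v$ fill a cone of dimension at least $6$ in $\{\Pf|_L=0\}$.

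The partial derivatives of $\Pf$ vanish on the scheme $Z'$. At a point $x_i$ of $Z'$, the quadratic term of $\Pf|_L$ is the pull-back of $q$ under $L\to V/\hat T_{x_i}$. This map has corank at most $1$, as $Z'$ is curvilinear, so the quadratic term has rank at least $4$. Suppose that $\Pf|_L=\ell q'$ with $\ell$ linear. Then $\ell$ vanishes at no point of $Z'$, so $q'$ and its partial derivatives vanish on $Z'$. This is impossible, because $Z'$ spans $\pp(L)$. Therefore $\Xi$ is the cone over an irreducible cubic which has multiplicity exactly $2$ at the $k$-point $x_2$. Projection from $x_2$ shows that it is $k$-rational.
\end{proof}

\section{The Principal Stratum in Genus $9$}\label{princ}

Let $\mu=(1^{16})$, so that $A_\mu=\cc^{16}$ with the standard form. Let $\OG$ be one component of $\OG_\mu$. Its Picard group has an ample generator $\cO(1)$, the Pl\"ucker bundle is $\cO(2)$, and $K_\OG=\cO(-14)$. For $W\in\OG$ put $L=W^\vee$, and let $x_1,\ldots,x_{16}\in L$ be the coordinate functionals. Isotropy means
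\begin{equation}\label{iso}
x_1^2+\ldots+x_{16}^2=0\quad\text{in }\Sym^2L.
\end{equation}
Let $Y\subset\OG$ be the union of the hypersurfaces given by Proposition \ref{structure}, and let $f$ be its reduced equation. It is invariant under the group $\Gamma\subset\mathrm{SO}_{16}$ of signed permutation matrices of determinant one. We will show that $Y$ is a Fano variety with log terminal singularities.

Write $x_1=y_++y_-$ and $x_2=\sqrt{-1}\,(y_+-y_-)$. The rotations in the first two coordinates form a torus $\{\rho_t\}$, where $\rho_t$ replaces $y_\pm$ by $t^{\pm1}y_\pm$ and fixes $x_3,\ldots,x_{16}$.

\begin{lemma}\label{cubics}
Let $W$ be general in a component of $Y$. The cubic forms on $L$ that are singular at $x_1,\ldots,x_{16}$ form a space of dimension $6$. If $t^4\neq1$, no non-zero cubic is singular at the sixteen points obtained by applying $\rho_t$.
\end{lemma}

\begin{proof}
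The points form a hyperplane section $Z$ of a general curve $C$. So $Z=\Sigma\cap\pp(L)$ is a transversal section of $\Sigma=\mathrm{LG}(3,6)$. By (W) we have $h^0(\cI_C^2(3))\leq\dim I_3-\chi(N_C^\vee(3))=125-120=5$. The sequence
$$0\to\cI_C^2(2)\to\cI_C^2(3)\to\cI^2_{Z/\pp(L)}(3)\to0$$
and $\kappa_2(C)=1$ show that our space of cubics has dimension at most $6$.

By (\ref{dQ}) it contains $\partial_vQ|_L$ for every $v$ in the symplectic orthogonal $L^\perp$, which has dimension $6$. The points $x_1,x_2$ are general on $C$, hence opposite. We may assume they are multiples of $(1,0,0,0)$ and $(0,0,0,1)$. Then $v=(0,\sA,\sB,0)$, and the differential of $\partial_vQ$ at $(1,0,0,1)$ is
$$(a',\sA',\sB',b')\mapsto-2\tr(\sA\sB'+\sA'\sB).$$
Suppose that it vanishes on $L$. Comparing with $\sigma(v,L)=0$, we see that both $(0,\sA,0,0)\in\hat T_{x_1}$ and $(0,0,\sB,0)\in\hat T_{x_2}$ lie in $L^\perp$. But $L^\perp\cap\hat T_{x_i}=(L+\hat T_{x_i})^\perp=0$, so $v=0$. This proves the first assertion. It also shows that no non-zero cubic is singular both along $Z$ and along the line $\overline{x_1x_2}$.

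Next we produce some cubic relations. For general $z\in V$, the span of $L$ and $z$ cuts out a smooth curve through $Z$, which we frame as in \S\ref{framed}. At $x_i$ use the coordinate $h=s_0/e$, and write $s/e=s(x_i+\gamma_1h+\ldots)$ and $e=(1+ch+\ldots)dh$. Then the residue of $s^3/s_0^2$ at $x_i$ is $3s(x_i)^2s(\gamma_1+\frac c3x_i)$, and $s_0(\gamma_1)=1$. After a common rescaling, the residue theorem gives vectors $\delta_i\in\hat T_{x_i}\cap(z+L)$ with $\sum x_i^2\delta_i=0$. By (\ref{iso}),
\begin{equation}\label{rel}
\sum x_i^2(\delta_i-z)=0\quad\text{in }\Sym^3L.
\end{equation}
We have $V=\hat T_{x_1}\oplus\hat T_{x_2}$ and $\hat T_{x_i}\cap L=\cc x_i$. So $z\mapsto\delta_1-\delta_2$ defines a linear isomorphism $V/L\to L/\langle x_1,x_2\rangle$.

Now let $F$ be a cubic singular at the rotated points, viewed as a symmetric trilinear form. It is singular at two points of $\overline{x_1x_2}$, so it vanishes on this line. By (\ref{iso}), the linear form $\varphi=F(x_1,x_1,\cdot)$ equals $-F(x_2,x_2,\cdot)$. It vanishes at $x_1$ and $x_2$, and by (\ref{rel}) at every $\delta_1-\delta_2$. So $\varphi=0$, and $F$ is singular along $Z$. As $t^4\neq1$, it is singular at more than two points of $\overline{x_1x_2}$, hence along the whole line. Therefore $F=0$.
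\end{proof}

\begin{lemma}\label{weights}
The equation $f$ has degree at most $10$, and its weights for the torus $\rho_t$ are exactly $2$ and $-2$. The same holds for the rotations in any two coordinates.
\end{lemma}

\begin{proof}
Consider the map of vector bundles of rank $120$ on $\OG$
$$L^{\oplus15}\to\Sym^3L,\qquad(\ell_i)_{i\neq2}\mapsto\sum_{i\neq2}x_i^2\ell_i.$$
Its determinant $\Delta$ is a section of $\cO(90-30)=\cO(60)$. By (\ref{iso}), the dual of its cokernel is the space of cubics singular at all sixteen points. So Lemma \ref{cubics} shows that $\Delta\neq0$ and that $f^6$ divides $\Delta$. Hence $\deg f\leq10$.

Evaluate $\Delta$ along a general orbit of $\rho_t$, using a basis of $L$ that begins with $y_+,y_-$. The columns with $i\geq3$ are constant, and their span contains $y_+y_-L$ by (\ref{iso}). Modulo $y_+y_-L$, the other columns are $t^2y_+^3$, $t^{-2}y_-^3$, and six columns of the form $(t^2y_+^2+t^{-2}y_-^2)\ell$. So the weights of $\Delta$ lie in $[-12,12]$. It follows that the extreme weights of $f$ differ by at most $4$.

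The line spanned by $f$ is $\Gamma$-invariant. Since $\rho_{\sqrt{-1}}\in\Gamma$, the weights of $f$ are congruent modulo $4$. The element of $\Gamma$ that changes the signs of the second and third coordinates conjugates $\rho_t$ to its inverse, so the set of weights is symmetric. Thus it is $\{0\}$ or $\{\pm2\}$, and by conjugation it is the same for all pairs of coordinates. The coordinate rotations generate $\mathrm{SO}_{16}$, which does not preserve $Y$. So the set is $\{\pm2\}$.
\end{proof}

A polynomial is called \emph{square-free} if it has degree at most one in each variable. Bath, Musta\c t\u a and Walther \cite[Thm. 1.1]{BMW24} proved that an irreducible square-free polynomial defines a hypersurface with rational singularities.

\begin{proposition}\label{fano}
The hypersurface $Y$ is an irreducible Fano variety with log terminal singularities.
\end{proposition}

\begin{proof}
Let $\xi_{ij}$ be the infinitesimal generator $t\,d/dt$ of the rotations in the coordinates $i,j$. Lemma \ref{weights} gives the differential equations
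$$\xi_{ij}^2f=4f.$$
Let $W\in Y$ be a point of multiplicity $r$, and let $f_r$ be the leading form of $f$ on $T_W\OG=\bigwedge^2L$. The value of the vector field $\xi_{ij}$ at $W$ is $x_i\wedge x_j$, up to a non-zero constant. The terms of order $r-2$ in the equations show that $f_r$ has degree at most one in each direction $x_i\wedge x_j$.

Choose eight of the $x_i$ that form a basis of $L$. Their wedge products form a basis of $\bigwedge^2L$, in which $f_r$ is square-free. So $f_r$ is a product of irreducible square-free polynomials in disjoint sets of variables. By \cite{BMW24} it has log canonical threshold $1$. Since $f$ degenerates to $f_r$, the pair $(\OG,Y)$ is log canonical everywhere.

Suppose now that no Pl\"ucker coordinate vanishes at $W$, so that any eight of the $x_i$ are independent. We claim that $f_r$ is irreducible. If $f_r=h_1h_2$ with non-constant factors, then in each direction $x_i\wedge x_j$ one of the factors is constant. The directions in which $h_k$ is constant form a proper subspace of $\bigwedge^2L$. So there are non-zero skew forms $M_1,M_2$ on $L$ with
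$$M_1(x_i,x_j)\,M_2(x_i,x_j)=0\qquad\text{for all }i,j.$$
The kernel of each $M_k$ contains at most six of the points, so some $x_i$ lies in neither kernel. Each of the linear forms $M_k(x_i,\cdot)$ then vanishes on at most seven of the sixteen points, a contradiction. So the tangent cone of $Y$ at $W$ has rational singularities. By \cite{El78} the same holds for $Y$ near $W$. By inversion of adjunction, $(\OG,Y)$ is purely log terminal near $W$.

The divisor $-(K_\OG+Y)$ is ample, since $\deg f\leq10$. For a log canonical pair with this property, any two log canonical centres meet, and their intersection is a union of centres \cite{Am03,Fu11}. So there is a unique minimal centre $Y_0$, and it is $\Gamma$-invariant. The Pl\"ucker coordinates have no common zero, and $\Gamma$ permutes them transitively up to sign. So none of them vanishes identically on the irreducible variety $Y_0$. Thus $Y_0$ meets the locus where the pair is purely log terminal, and it must be a component of $Y$. As it is contained in every centre, $Y=Y_0$ is the only centre. Hence the pair is purely log terminal, and the statement follows by adjunction.
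\end{proof}

\begin{proof}[Proof of Theorem \ref{principal}]
Log terminal Fano varieties are rationally connected \cite{Zh06}. So $\cH_9(1^{16})$ is rationally connected, by Propositions \ref{structure} and \ref{fano}.

By Lemma \ref{weights}, a general orbit of $\rho_t$ meets $Y$ in the solutions of an equation $t^4=c$. These solutions give the same scheme $Z$, with the same labels up to the exchange of $x_1$ and $x_2$. Let $k$ be the purely transcendental function field of the component of $\BB_\mu$ over $\OG$. We obtain a scheme $Z\subset\Lambda$ defined over $k$, with $k$-points $x_3,\ldots,x_{16}$, which over $\bar k$ comes from a generic point of $Y$. By Lemma \ref{affine} and Proposition \ref{structure}, $F_Z$ is an affine space over $k$. It dominates the quotient of $\cH_9(1^{16})$ by the transposition of $x_1$ and $x_2$.
\end{proof}

\section{Hyperelliptic Components and Higher Genus}

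\subsection{Hyperelliptic Components.}
Consider the curves $y^2=p(x)$, where $p$ is monic with distinct roots, with the differential $dx/y$. If $\deg p=2g+1$, we mark the point at infinity. If $\deg p=2g+2$, we mark the two points at infinity, labelled by the value $\pm1$ of $y/x^{g+1}$. These rational families dominate the hyperelliptic components of $\cH_g(2g-2)$ and $\cH_g(g-1,g-1)$. So, as is well known, these components are unirational in every genus. They include both strata of genus $2$. This completes the proof of Theorem \ref{main}.

\subsection{Optimality.}\label{sharp}
The stratum $\cH_{11}(1^{20})$ dominates $\cM_{11,9}$. A general curve of genus $11$ lies on a unique K3 surface \cite{Mu96}, so $\cM_{11,9}$ dominates the moduli space of $9$-pointed polarized K3 surfaces of genus $11$. Barros \cite{Ba18b} proved that the latter has non-negative Kodaira dimension. Hence $\cH_{11}(1^{20})$ is not rationally connected.

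The map $\cH_g^-(2^{g-1})\to\mathcal S_g^-$ is dominant and generically finite. For $g\geq12$ its target is of general type \cite{FV14}, so its source is not uniruled. For $g=10$ its source is unirational by Theorem \ref{main}, and so is its target. This proves Corollary \ref{cor}.

\end{document}
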